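\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Substr}{\mathsf{Substr}}
\newcommand{\CDAWG}{\mathsf{CDAWG}}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\D}{\mathsf{d}}
\newcommand{\size}{\mathsf{e}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\begin{document}

\title{The multiplicative sensitivity of CDAWGs is four}
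\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{compact directed acyclic word graph} (\emph{CDAWG}) [Blumer et al.\ 1987] of a string $T$ is a text index whose size $\size(T)$ is the number of right-extensions of the maximal repeats of $T$. Hamai, Fujimaru, and Inenaga proved that one character edit multiplies this size by asymptotically at most $8$, while the known lower bound was $2$. We show that the optimal constant is $4$. More generally, $k$ edits multiply the size by at most $(k+1)^2$, with no additive term and no assumption on the string. This factor is asymptotically attained by binary strings of length $n$, for each of insertions, deletions, and substitutions, whenever $k=o(\sqrt{n/\log n})$. For all $1\le k\le n$, the worst-case factor is $\Theta(\min\{k^2,n/\log n\})$.
\end{abstract}

\section{Introduction}

The \emph{compact directed acyclic word graph} of a string $T$~\cite{Blumer}, denoted $\CDAWG(T)$, is the minimized form of the suffix tree~\cite{Weiner} of $T$. Apart from the sink, its nodes are the maximal repeats of $T$, and its edges are their right-extensions. For a string of length $n$, the number $\size(T)$ of edges lies between $\Omega(\log n)$ and $2n$. Since $O(\size(T))$ words suffice for pattern matching without access to the text~\cite{BC}, the CDAWG is both a compressed index and the basis of a measure of repetitiveness.

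Akagi, Funakoshi, and Inenaga~\cite{AFI} proposed to assess the robustness of such a measure by its \emph{multiplicative sensitivity}, the largest factor by which one insertion, deletion, or substitution can increase it. For $\size$ they gave an asymptotic lower bound of $2$. This is the correct value for edits at the left end~\cite{FNI} and for appending a character~\cite{Online,FNI}. For an edit at an arbitrary position, Hamai, Fujimaru, and Inenaga~\cite{HFI} showed that the edited string $T'$ satisfies $\size(T')\le 8\size(T)+4$, and they posed the problem of closing the gap between $2$ and $8$. The conference version of their paper~\cite{HFIconf} adds a tighter upper bound for strings that end with a unique end-marker $\$$. Sensitivity to $k$ edits has recently been studied for the LZ77 factorization~\cite{BHLZ,InenagaLZ}. For CDAWGs, iterating a single-edit bound gives only a factor exponential in $k$.

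In this paper we close the gap. We prove that one edit always gives
\[
 \size(T')\le 4\,\size(T),
\]
and that binary strings of length $n$ reach the ratio $4-O(1/n)$ under each of the three operations. The upper bound needs no end-marker, and the lower bound holds also with one, so $4$ is the optimal constant in both settings. Both proofs work for any number $k$ of edits, for which the optimal factor is $(k+1)^2$.

We take from~\cite{HFI} the idea of cutting a new maximal repeat at the edited position and charging it to the maximal repeat of $T$ obtained by extending a suffix, a prefix, or a middle part (the maps $U$, $H$, $I$, and $K$ of that paper). Two further ingredients give the optimal constant. First, we charge individual edges through maximal pairs of occurrences. This avoids paying for an edge several times and applies to many edits at once. Second, we treat nodes of out-degree one separately. A middle part is charged to a node of out-degree at least two whenever it can be extended to one. The parts that cannot be extended in this way are counted all together, by their positions in the text. Our lower bound uses the fact, exploited for left-end edits in~\cite{FNI}, that an edit can make a periodic run begin at a new phase. We place each edit in the overlap of two runs, so that it creates both a new starting phase and a new ending phase.

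\section{Preliminaries}

\subsection{Strings}

Let $\Sigma$ be an alphabet with at least two characters, and let $\varepsilon$ be the empty string. For $T\in\Sigma^*$, we write $T[i]$ for its $i$th character and $\Substr(T)$ for the set of its substrings. A \emph{border} of $T$ is a string shorter than $T$ that is both a prefix and a suffix of $T$. A non-empty string $W$ is \emph{primitive} if it is not a power of a shorter string. In that case $W$ occurs in $WW$ only as a prefix and as a suffix.

The \emph{boundaries} of $T$ are the integers $0,\ldots,|T|$. For boundaries $s\le t$, let $T(s,t]=T[s+1]\cdots T[t]$. We call $(s,t]$ an \emph{occurrence} of this string, so $\varepsilon$ has $|T|+1$ occurrences. The occurrence \emph{contains} each boundary $y$ with $s\le y\le t$, at \emph{offset} $y-s$. Its \emph{left context} is $T[s]$ and its \emph{right context} is $T[t+1]$, where $T[0]=\lm$ and $T[|T|+1]=\rmk$ are two symbols outside $\Sigma$. These symbols are only notation, and they never contribute edges to a CDAWG.

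\subsection{Maximal repeats and maximal pairs}

A \emph{repeat} of $T$ is a string with at least two occurrences in $T$. It is \emph{left-maximal} if its occurrences have at least two different left contexts, \emph{right-maximal} if they have at least two different right contexts, and \emph{maximal} if both conditions hold. Let $\MR(T)$ be the set of maximal repeats. It includes $\varepsilon$ when $T$ is non-empty.

The following notation always refers to the unedited string $T$. Let $\occ(x)$ be the number of occurrences of $x$ in $T$. For a repeat $x$, its \emph{closure} $\cl(x)=\alpha x\beta$ is obtained by extending $x$ in both directions for as long as all its occurrences agree. Then $\cl(x)\in\MR(T)$ and $\occ(\cl(x))=\occ(x)$. Hence repeats with different numbers of occurrences have different closures. If $x$ is right-maximal, then $\beta=\varepsilon$, and $x$ and $\cl(x)$ have the same right contexts.

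\begin{lemma}\label{lem:occ}
Let $x,y\in\Substr(T)$ with $|x|<|y|$. Then $\occ(x)>\occ(y)$ in each of the following cases: $x$ is a right-maximal repeat and a prefix of $y$; $x$ is a left-maximal repeat and a suffix of $y$; $x$ is a border of $y$.
\end{lemma}

\begin{proof}
In the first case, each occurrence of $y$ begins with an occurrence of $x$. These all have the same right context, so $x$ has a further occurrence. The second case is symmetric. In the third case, a further occurrence is the suffix $x$ of the rightmost occurrence of $y$.
\end{proof}

Two occurrences of the same string form a \emph{maximal pair}~\cite{Gusfield} if their left contexts differ and their right contexts differ.

\begin{lemma}\label{lem:pair}
For every right context $c$ of a maximal repeat $x$, some maximal pair of $x$ has $c$ as one of its two right contexts.
\end{lemma}

\begin{proof}
Split the occurrences of $x$ into those followed by $c$ and the others. Both groups are non-empty. If no maximal pair has one member in each group, then every member of one group has the same left context as every member of the other. All left contexts are then equal, a contradiction.
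\end{proof}

\subsection{CDAWGs}

For $x\in\Substr(T)$, let $\D_T(x)$ be the number of $c\in\Sigma$ with $xc\in\Substr(T)$. We call $x$ \emph{branching} if $\D_T(x)\ge2$. Every repeat has $\D_T(x)\ge1$, but a maximal repeat that is a suffix of $T$ need not be branching.

As in~\cite{HFI}, we regard the edges of $\CDAWG(T)$ as the pairs $(x,c)\in\MR(T)\times\Sigma$ with $xc\in\Substr(T)$. The size of the CDAWG is thus
\[
 \size(T)=\sum_{x\in\MR(T)}\D_T(x).
\]
We use the known bounds $\size(T)\le2|T|$ and $\size(T)=\Omega(\log|T|)$~\cite{Blumer,BC}.

\subsection{Sensitivity of CDAWG size and our results}

Let $\MS_{\mathrm{Ins}}(\size,n)$, $\MS_{\mathrm{Del}}(\size,n)$, and $\MS_{\mathrm{Sub}}(\size,n)$ be the maximum of $\size(T')/\size(T)$ over all $T\in\Sigma^n$ and all $T'$ obtained from $T$ by one insertion, deletion, and substitution, respectively. With $\ed$ denoting edit distance, let
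\[
 \MS_k(\size,n)=\max\{\size(T')/\size(T) : T\in\Sigma^n,\ \ed(T,T')\le k\}.
\]
Logarithms are to base two, and all implied constants are absolute. Our results are the following.

\begin{theorem}\label{thm:upper}
Let $T$ be a non-empty string and let $k\ge1$. If $\ed(T,T')\le k$, then
\[
 \size(T')\le(k+1)^2\,\size(T).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $\kappa$ with the following property. For all $k\ge1$ and $n\ge\kappa k^2\log(k+1)$, and for each of the three types of edit operation, there are binary strings $T$ and $T'$ such that $|T|=n$, $T'$ is obtained from $T$ by $k$ operations of that type, and
\[
 \frac{\size(T')}{\size(T)}\ge(k+1)^2\left(1-\frac{\kappa k^2\log(k+1)}{n}\right).
\]
The same holds for strings that consist of a binary string followed by an end-marker $\$$.
\end{theorem}

\begin{corollary}\label{cor:main}
Each of $\MS_{\mathrm{Ins}}(\size,n)$, $\MS_{\mathrm{Del}}(\size,n)$, and $\MS_{\mathrm{Sub}}(\size,n)$ lies between $4-O(1/n)$ and $4$. If $k=o(\sqrt{n/\log n})$, then $\MS_k(\size,n)=(1-o(1))(k+1)^2$. For all $n\ge2$ and $1\le k\le n$, we have $\MS_k(\size,n)=\Theta(\min\{k^2,n/\log n\})$.
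\end{corollary}

\section{Occurrences crossing the edited positions}\label{sec:crossing}

In Sections~\ref{sec:crossing}--\ref{sec:E2} we fix $T$, $T'$, and $k$ as in Theorem~\ref{thm:upper}, and write $n=|T|$ and $\size=\size(T)$. If $T$ is unary or $n\le2$, then $\size=n$, and so $\size(T')\le2(n+k)\le(k+1)^2\size$. We therefore assume that \emph{$T$ is not unary and $n\ge3$}.

Let $\F=\Substr(\lm T\rmk)$. For $x\in\Sigma^*$, we have $ax\in\F$ exactly when $a$ is a left context of $x$ in $T$, and likewise on the right.

\subsection{Pieces and crossing occurrences}

An alignment with at most $k$ edits gives factorizations
\[
 T=X_0h_1X_1\cdots h_kX_k,\qquad T'=X_0g_1X_1\cdots g_kX_k,
\]
where $|h_i|,|g_i|\le1$. The strings $X_i$, which may be empty, are the \emph{pieces}. Let $(l_i,r_i]$ be the displayed occurrence of $X_i$ in $T'$, so that
\begin{equation}\label{eq:gap}
 r_{i-1}\le l_i\le r_{i-1}+1\qquad(1\le i\le k).
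\end{equation}

\begin{definition}
The boundaries $l_1,\ldots,l_k$ are called \emph{starts}, and the boundaries $r_0,\ldots,r_{k-1}$ are called \emph{ends}. For boundaries $s$ and $t$ of $T'$, let
\begin{align*}
 \jj(s)&=\min\{j:r_j\ge s\}, & P(s)&=T'(s,r_{\jj(s)}],\\
 \ii(t)&=\max\{i:l_i\le t\}, & S(t)&=T'(l_{\ii(t)},t],
\end{align*}
where the indices range over $0,\ldots,k$.
\end{definition}

By~\eqref{eq:gap}, $s\ge l_{\jj(s)}$ and $t\le r_{\ii(t)}$. Hence $P(s)$ is a suffix of $X_{\jj(s)}$ and $S(t)$ is a prefix of $X_{\ii(t)}$.

\begin{lemma}\label{lem:cross}
Let $(s,t]$ be an occurrence of $x$ in $T'$ with left context $a$ and right context $b$.
\begin{enumerate}
\item[(a)] If it contains an end, then $\jj(s)<k$ and $r_{\jj(s)}\le t$, so $P(s)$ is a prefix of $x$. Otherwise it lies within a piece and $xb\in\F$.
\item[(b)] If it contains a start, then $\ii(t)\ge1$ and $l_{\ii(t)}\ge s$, so $S(t)$ is a suffix of $x$. Otherwise it lies within a piece and $ax\in\F$.
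\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\jj(s)$. The occurrence contains an end if and only if $j<k$ and $r_j\le t$. If $t<r_j$, then $xb$ is a substring of $X_j$. If $j=k$, then $xb$ is a substring of $X_k\rmk$. This proves (a), and (b) is symmetric.
\end{proof}

For distinct boundaries $y$ and $y'$ of $T'$, extend the empty occurrences at $y$ and $y'$ in both directions for as long as they agree. The result is an ordered maximal pair, denoted $\Pair(y,y')$. A maximal pair $((s,t],(s',t'])$ equals $\Pair(s+u,s'+u)$ for every offset $0\le u\le t-s$.

\subsection{Two sets of edges}

\begin{definition}
Let $\E_1$ be the set of edges $(x,c)$ of $\CDAWG(T')$ such that $x$ is a right-maximal repeat of $T$ and $xc\in\F$. Let $\E_2$ be the set of all other edges of $\CDAWG(T')$.
\end{definition}

For each $(x,c)\in\E_2$, use Lemma~\ref{lem:pair} to fix a maximal pair $((s,t],(s',t'])$ of $x$ in $T'$ whose right contexts $b$ and $b'$ include $c$. The strings $xb$ and $xb'$ are not both in $\F$, since otherwise $(x,c)\in\E_1$. We order the two occurrences so that
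\begin{equation}\label{eq:first}
 xb\notin\F,\qquad\text{where } b=T'[t+1],
\end{equation}
and call the result \emph{the pair of the edge} $(x,c)$.

\begin{lemma}\label{lem:types}
The pair of every edge in $\E_2$ has at least one of the following types.
\begin{description}
\item[One-sided:] The second occurrence contains no start and no end.
\item[Linked:] One occurrence contains a start at an offset $u_1$, and the other contains an end at an offset $u_2\ge u_1$.
\item[Aligned:] The two occurrences contain ends at the same offset.
\end{description}
\end{lemma}

\begin{proof}
By~\eqref{eq:first} and Lemma~\ref{lem:cross}(a), the first occurrence contains an end, say at offset $u$. Suppose that the second contains an end at offset $u'$. If $u=u'$, the pair is aligned. If $u\ne u'$, then by~\eqref{eq:gap} the end with the smaller offset is followed by a start at distance at most one, so the pair is linked.

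Now suppose that the second occurrence contains a start but no end. By~\eqref{eq:gap}, this start has offset $0\le u$, so the pair is linked. In the remaining case the pair is one-sided.
\end{proof}

We will show that $|\E_1|\le(k+1)\size$ (Section~\ref{sec:E1}) and $|\E_2|\le k(k+1)\size$ (Section~\ref{sec:E2}). The sum of these bounds is Theorem~\ref{thm:upper}.

\section{Upper bound for the number of edges in $\E_1$}\label{sec:E1}

\begin{lemma}\label{lem:E1}
$|\E_1|\le(k+1)\size$.
\end{lemma}

\begin{proof}
Let $(x,c)\in\E_1$. If $x$ is left-maximal in $T$, then $(x,c)$ is an edge of $\CDAWG(T)$. There are at most $\size$ such edges.

Otherwise, $x$ has one left context in $T$ and at least two in $T'$. So some occurrence $(s,t]$ of $x$ in $T'$ has a left context $a$ with $ax\notin\F$. Then $x$ is the longest suffix of $T'(0,t]$ that occurs in $T$, and hence $t$ determines $x$. By Lemma~\ref{lem:cross}(b), $i=\ii(t)\ge1$, and the prefix $S=S(t)$ of $X_i$ is a suffix of $x$. Therefore $S$ is a right-maximal repeat of $T$ and $Sc\in\Substr(T)$. Since $t=l_i+|S|$, the triple $(i,S,c)$ determines the edge.

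Fix $i\in\{1,\ldots,k\}$. By Lemma~\ref{lem:occ}, the right-maximal repeats $S$ of $T$ that are prefixes of $X_i$ have pairwise different closures. Thus $(S,c)\mapsto(\cl(S),c)$ is an injection into the edges of $\CDAWG(T)$, and there are at most $k\size$ triples in total.
\end{proof}

\section{Upper bound for the number of edges in $\E_2$}\label{sec:E2}

We charge the edges with one-sided or linked pairs to certain boundaries of $T'$, called witnesses. We then count the witnesses by means of the maximal repeats of $T$.

\subsection{Correspondence between $\E_2$ and witnesses}

\begin{definition}\label{def:witness}
For $0\le j<k$, the set $\Y_j$ of \emph{witnesses} consists of the following boundaries of $T'$. Each has a \emph{label}, which is a string, and a \emph{class} in $\{0,\ldots,k\}$.
\begin{enumerate}
\item[(A)] Take every $y\ne r_j$ such that $\ii(y)\ge1$ and $S(y)$ is a suffix of $X_j$. Its label is $S(y)$ and its class is $\ii(y)$.
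\item[(B)] Consider each boundary $s$ with $\jj(s)=j$ such that some edge in $\E_2$ has a one-sided pair $((s,t],(s',t'])$. Select one such pair for $s$, and take $y=s'+r_j-s$. Its label is $P(s)$. Its class is $0$ if $P(s)$ is a left-maximal repeat of $T$, and $j$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
For fixed $j$, no boundary is taken twice in Definition~\ref{def:witness}. Moreover:
\begin{enumerate}
\item[(a)] Every $y\in\Y_j$ differs from $r_j$. Its label is a suffix of $X_j$, and has an occurrence in $T'$ that ends at $y$ and lies within a piece.
\item[(b)] A label of class $0$ is a left-maximal repeat of $T$. A label of class $i\ge1$ is a prefix of $X_i$.
\item[(c)] Different witnesses of the same class in $\Y_j$ have different labels.
\end{enumerate}
\end{lemma}

\begin{proof}
In (B), we have $s\le r_j\le t$ by~\eqref{eq:first} and Lemma~\ref{lem:cross}(a). So the selected pair is $\Pair(r_j,y)$, and $y$ determines $s$. In (A), $S(y)$ is a common suffix of $T'(0,r_j]$ and $T'(0,y]$. The second occurrence of $\Pair(r_j,y)$ then contains the start $l_{\ii(y)}$, so this pair is not one-sided. Hence no boundary is taken twice.

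Claims (a) and (b) are immediate for (A). For (B), claim (a) holds because $s'\ne s$ and the occurrence $(s',t']$ lies within a piece. To prove (b), let $a\ne a'$ be the left contexts of the selected pair. Lemma~\ref{lem:cross}(b), applied to $(s',t']$, gives $a'P(s)\in\F$. If $j=0$ or $s>l_j$, then $aP(s)$ is a suffix of $\lm X_0$ or of $X_j$, respectively, and so $P(s)$ is a left-maximal repeat of $T$. Therefore the second alternative in (B) arises only when $j\ge1$ and $s=l_j$. The label is then $X_j$ itself, which proves (b).

Within (A), the class and the label determine $y$. Within (B), the label determines $s$. A coincidence between (A) and (B) would have class $j$ and label $X_j$. In (A) this means $y=l_j+|X_j|=r_j$, which is excluded. This proves (c).
\end{proof}

\begin{lemma}\label{lem:charge}
$|\E_2|\le 2\sum_{j=0}^{k-1}|\Y_j|+k(k-1)$.
\end{lemma}

\begin{proof}
We consider the three types in Lemma~\ref{lem:types}. Note that an unordered maximal pair is the pair of at most two edges, one for each of its right contexts.

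\smallskip\noindent\textbf{One-sided pairs.}
Fix $s$, and let $(x,c)\in\E_2$ have a one-sided pair $((s,t],(s',t'])$ with right contexts $b$ and $b'$. We have $xb'\in\F$ and $xb\notin\F$. Thus $x$ is the longest prefix of $T'(s,|T'|]$ that occurs in $T$, and $s$ determines both $x$ and $b$. If $c\ne b$, then $c=b'$ and $xc\in\F$. As $(x,c)\notin\E_1$, the character $c$ is then the only right context of $x$ in $T$. So each $s$ accounts for at most two edges, which we charge to its witness from (B).

\smallskip\noindent\textbf{Linked pairs.}
We show that, up to order, each linked pair is $\Pair(r_j,y)$ for some $j<k$ and some $y\in\Y_j$ from (A). Rename the occurrences so that $s+u_1$ is a start and $s'+u_2$ is an end, where $0\le u_1\le u_2\le t-s$. Put
\[
 i=\ii(s+u_2),\quad u_3=l_i-s,\qquad j=\jj(s'+u_3),\quad u_4=r_j-s'.
\]
Then $i\ge1$, $j<k$, and $u_1\le u_3\le u_4\le u_2$. Let $y=s+u_4$. Since $l_i\le y\le s+u_2$, we have $\ii(y)=i$. Hence
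\[
 S(y)=T'(s+u_3,s+u_4]=T'(s'+u_3,s'+u_4]=P(s'+u_3),
\]
which is a suffix of $X_j$. Also $y\ne s'+u_4=r_j$. So $y$ is a witness from (A), and the pair is $\Pair(r_j,y)$. Each such witness is charged for at most two edges.

\smallskip\noindent\textbf{Aligned pairs.}
Up to order, an aligned pair is $\Pair(r_j,r_{j'})$ with $0\le j<j'<k$. These pairs account for at most $2\binom k2=k(k-1)$ edges.
\end{proof}

\subsection{Correspondence between witnesses and $\MR(T)$}

Fix $j$ with $0\le j<k$. The next lemma counts witnesses regardless of their classes.

\begin{lemma}\label{lem:position}
If the shortest label $L$ in a non-empty set $Y\subseteq\Y_j$ is not $\varepsilon$, then $|Y|\le\occ(L)-1$.
\end{lemma}

\begin{proof}
All labels are suffixes of $X_j$, so $L$ is a suffix of each label in $Y$. By Lemma~\ref{lem:witness}(a), an occurrence of $L$ within a piece ends at each of the $|Y|+1$ boundaries in $Y\cup\{r_j\}$. The pieces are disjoint in $T$ and $L\ne\varepsilon$, so these give $|Y|+1$ different occurrences in $T$.
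\end{proof}

In particular, every label is a repeat of $T$. Of two labels in class $0$, the shorter is a left-maximal repeat and a suffix of the longer. Of two labels in a class $i\ge1$, the shorter is a border of the longer. Lemma~\ref{lem:occ} therefore shows that
\begin{equation}\label{eq:distinct}
 \text{different witnesses of the same class have labels with different closures.}
\end{equation}
This alone gives $|\Y_j|\le(k+1)|\MR(T)|$, which is too weak when many maximal repeats have out-degree one. We improve it as follows.

\begin{definition}
A substring $x$ of $T$ is \emph{rigid} if no branching substring of $T$ has $x$ as a prefix. If $x$ is not rigid, let $\fork(x)$ be a shortest branching substring with prefix $x$.
\end{definition}

We need three observations.
\begin{enumerate}
\item[(R1)] A substring of $T$ that contains a rigid string is rigid. This is because every suffix of a branching string is branching.
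\item[(R2)] If $x$ is not rigid, then neither is $\cl(x)=\alpha x\beta$. Indeed, if $x\gamma$ is branching, then $\beta$ is a prefix of $\gamma$ and $\alpha x\gamma$ is branching.
\item[(R3)] Every branching string with prefix $x$ has $\fork(x)$ as a prefix. Otherwise, its longest common prefix with $\fork(x)$ would be a shorter branching string with prefix $x$.
\end{enumerate}

Let $v_1$ and $v_2$ be the numbers of maximal repeats of $T$ with out-degree one and at least two, respectively, and let $v=v_1+v_2$.

\begin{lemma}\label{lem:count}
$|\Y_j|\le v+kv_2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the number of rigid maximal repeats of $T$. We divide the witnesses into three groups.

\smallskip\noindent\textbf{Rigid labels, of any class.}
Suppose that there is such a label, and let $L$ be the shortest. Since $T$ is not unary, $L\ne\varepsilon$. By Lemma~\ref{lem:position}, the group has at most $N-1$ members, where $N=\occ(L)$. Let $R_1,\ldots,R_N$ be the suffixes of $T$ that begin with $L$, in order of decreasing length. Each is a prefix of all the earlier ones, since a mismatch would give a branching string with prefix $L$. Hence $R_h$ occurs exactly at the beginnings of $R_1,\ldots,R_h$, and $\occ(R_h)=h$. So $\cl(R_2),\ldots,\cl(R_N)$ are different maximal repeats, and they are rigid by (R1). The group thus has at most $\rho$ members.

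\smallskip\noindent\textbf{Non-rigid labels of class $0$.}
By~\eqref{eq:distinct} and (R2), there are at most $v-\rho$ such witnesses.

\smallskip\noindent\textbf{Non-rigid labels of a class $i\ge1$.}
Let $L$ and $L'$ be two such labels in the same class, with $|L|<|L'|$. Write $\fork(L')=L'\gamma$. Since $L$ is a suffix of $L'$, the string $L\gamma$ is branching, and so $|\fork(L)|<|\fork(L')|$. Since $L$ is also a prefix of $L'$, (R3) shows that $\fork(L)$ is a proper prefix of $\fork(L')$. By Lemma~\ref{lem:occ}, $\occ(\fork(L))>\occ(\fork(L'))$. Therefore $L\mapsto\cl(\fork(L))$ is an injection into the branching maximal repeats. Each of the $k$ classes contributes at most $v_2$ witnesses.

\smallskip
The three bounds add up to $\rho+(v-\rho)+kv_2$.
\end{proof}

\subsection{Upper bound w.r.t.\ $\E_2$}

For $k=1$, Lemmas~\ref{lem:charge} and~\ref{lem:count} already give $|\E_2|\le2(v_1+2v_2)\le2\size$. For larger $k$ it remains to absorb the term $k(k-1)$.

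\begin{lemma}\label{lem:E2}
$|\E_2|\le k(k+1)\size$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:charge}, it suffices to show for each $j$ that
\begin{equation}\label{eq:goal}
 2|\Y_j|\le(k+1)\size-(k-1).
\end{equation}
Lemma~\ref{lem:count} gives $2|\Y_j|\le(k+1)(v_1+2v_2)-(k-1)v_1$, and $v_1+2v_2\le\size$. This implies~\eqref{eq:goal} if $v_1\ge1$ or $v_1+2v_2<\size$.

In the remaining case every maximal repeat has out-degree two, and $\size=2v$. Let $z$ be a longest repeat of $T$. It is maximal, and no two of its occurrences have the same right context. Its right contexts are two characters and possibly $\rmk$, so $\occ(z)\le3$. By~\eqref{eq:distinct}, each class therefore has at most $v-1$ labels with four or more occurrences. Labels with at most three occurrences are non-empty because $n\ge3$. By Lemma~\ref{lem:position}, at most two witnesses in $\Y_j$ have such a label. Hence
\[
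 2|\Y_j|\le2(k+1)(v-1)+4=(k+1)\size-2(k-1),
\]
which implies~\eqref{eq:goal}.
\end{proof}

Lemmas~\ref{lem:E1} and~\ref{lem:E2} give $\size(T')=|\E_1|+|\E_2|\le(k+1)^2\size$. This completes the proof of Theorem~\ref{thm:upper}.

\section{Matching lower bound}\label{sec:lower}

We first illustrate the construction with one deletion.

\begin{example}\label{ex:four}
Let $Z=\mathtt{ab}(\mathtt{aab})^m$ and $T=Z^3\ta$. The maximal repeats of $T$ are $\varepsilon$, $\ta$, and $(\mathtt{aba})^h$ for $1\le h\le m$, each of out-degree two, together with $Z\ta$ and $Z^2\ta$, each of out-degree one. Thus $\size(T)=2m+6$. Delete the first character of the second $Z$. In the resulting string $T'$, the $4m$ strings $\ta^i\tb(\mathtt{aab})^h\ta^j$ with $i,j\in\{0,1\}$ and $0\le h<m$ are maximal repeats of out-degree two. Hence $\size(T')\ge8m=4\size(T)-24$.
\end{example}

\subsection{Prefixes of characteristic Sturmian words}

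For positive integers $d_1,d_2,\ldots$, define $w_{-1}=\tb$, $w_0=\ta$, and $w_i=w_{i-1}^{d_i}w_{i-2}$ for $i\ge1$. The strings $w_0,w_1,\ldots$ are prefixes of an infinite word $\mathbf w$, called a \emph{characteristic Sturmian word}. If all $d_i$ are $1$, this is the Fibonacci word. We use the following standard facts; see~\cite[Chapter~2]{Lothaire}, \cite{deLuca}, and~\cite[Section~3.1]{Fischler}.
\begin{enumerate}
\item[(S1)] For $i\ge0$, $w_i$ is primitive. The strings $w_iw_{i-1}$ and $w_{i-1}w_i$ agree, except that one ends with $\mathtt{ab}$ and the other with $\mathtt{ba}$.
\item[(S2)] If $\ta x$ and $\tb x$ both occur in $\mathbf w$, then $x$ is a prefix of $\mathbf w$.
\item[(S3)] The prefixes $x$ of $\mathbf w$ for which $x\ta$ and $x\tb$ both occur in $\mathbf w$ are its palindromic prefixes. Their lengths are the numbers $h|w_{i-1}|+|w_{i-2}|-2$ with $i\ge1$ and $1\le h\le d_i$.
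\end{enumerate}
Let $0=\ell_1<\ell_2<\cdots$ be the lengths in (S3).

\begin{lemma}\label{lem:sturm}
Let $A$ be a non-empty prefix of $\mathbf w$. Every maximal repeat of $A$ is a border of $A$ or a prefix of $A$ of length $\ell_g$ for some $g$. For each $g$, at most one border of $A$ has length strictly between $\ell_g$ and $\ell_{g+1}$.
\end{lemma}

\begin{proof}
A maximal repeat of $A$ is a prefix of $A$ by (S2). If it is not a suffix of $A$, then it is followed by both characters, and (S3) applies.

Suppose that $x$ and $y$ are borders with $\ell_g<|x|<|y|<\ell_{g+1}$. Let $y\gamma$ be the prefix of $\mathbf w$ of length $\ell_{g+1}$. Its suffix $x\gamma$ is followed by both characters in $\mathbf w$. So is the longest common prefix $z$ of $x\gamma$ and $\mathbf w$, whether or not $z=x\gamma$. But $\ell_g<|x|\le|z|\le|x\gamma|<\ell_{g+1}$, contradicting (S3).
\end{proof}

In particular, a non-empty prefix of the Fibonacci word of length $N$ has $O(\log(N+1))$ maximal repeats.

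\subsection{The original string}

Let $q$ be the least index such that $|w_q|\ge3k+2$ when $d_1=\cdots=d_q=1$. Put $W=w_q$, $U=w_{q-1}$, and $p=|W|$. Then $p=\Theta(k)$, $3\le q=O(\log(k+1))$, and both $U$ and $\mathtt{abaab}$ are prefixes of $W$. For a parameter $m\ge6$, let $d_{q+1}=m$ and let all other $d_i$ be $1$.

The word $\mathbf w$ is a concatenation of copies of $\mathtt{ab}$ and $\mathtt{aba}$, so it avoids $\mathtt{bb}$ and $\mathtt{aaa}$. It is also a concatenation of copies of $W^mU$ and $W^mUW$, in an order that does not depend on $m$. It therefore has a prefix
\[
 A=W^{m_0}U\,W^{m_1}U\cdots W^{m_{k+1}}U\,W\,\mathtt{abaa},
\]
where each $m_i-m\in\{0,1\}$ is independent of $m$. The length of $A$ is $(k+2)pm$ plus a term $O(k^2)$ that is independent of $m$.

Choose the largest $m$ with $|A|\le n-4$. If $\kappa$ is large enough, then $m\ge6$ and $m=\Theta(n/k^2)$. Take the prefix of the Fibonacci word of length $n-|A|-1=O(k^2)$, and let $B$ be this prefix with $\ta$ and $\tb$ exchanged. Our string of length $n$ is
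\[
 T=A\,\ta\,B.
\]

\begin{lemma}\label{lem:before}
$\size(T)\le\size(T\$)\le2m+O(\log(k+1))$.
\end{lemma}

\begin{proof}
We first count the maximal repeats of $A$. The indices $i\le q$ in (S3) contribute $q$ lengths, and $i=q+1$ contributes the $m$ lengths $hp+|U|-2$. The later lengths are at least $mp$ and grow geometrically, while $|A|=O(kmp)$. So at most $m+O(\log(k+1))$ of the numbers $\ell_g$ are at most $|A|$.

Every prefix of $A$ of length at most $mp$ has period $p$. The suffix $WUW\mathtt{abaa}$ of $A$ has length at most $4p$, and it does not have period $p$, since that would imply $UW=WU$, contrary to (S1). Thus no border of $A$ has length in $[4p,mp]$. This range includes the $m-5$ intervals from $hp+|U|-2$ to $(h+1)p+|U|-2$ with $4\le h\le m-2$. Only $O(\log(k+1))$ intervals $(\ell_g,\ell_{g+1})$ can therefore contain the length of a border, and Lemma~\ref{lem:sturm} gives
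\[
 |\MR(A)|\le m+O(\log(k+1)).
\]
By Theorem~\ref{thm:upper} and the remark after Lemma~\ref{lem:sturm}, we also have
\[
 |\MR(\mathtt{aa}B)|\le\size(\mathtt{aa}B)\le9\,\size(B)\le18\,|\MR(B)|=O(\log(k+1)).
\]

The string $\mathtt{aaa}$ occurs exactly once in $T$. So every occurrence of a repeat of $T$ lies in the prefix $A$ or in the suffix $\mathtt{aa}B$. Every substring of length six of the Fibonacci word contains $\mathtt{aa}$, as does its prefix of length four. Hence every substring of $\mathtt{aa}B$ of length six contains $\mathtt{bb}$, which does not occur in $A$. It follows that a maximal repeat of $T$ of length at least six has all its occurrences in one of $A$ and $\mathtt{aa}B$, and it is a maximal repeat of that string. Thus $|\MR(T)|\le m+O(\log(k+1))$. As $T$ is binary, $\size(T)\le2m+O(\log(k+1))$.

Appending $\$$ to a string preserves its set of maximal repeats, and adds one edge for each maximal repeat that is a suffix. In $T$, such a suffix has length at most five or belongs to $\MR(\mathtt{aa}B)$. So only $O(\log(k+1))$ edges are added.
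\end{proof}

\subsection{The edited string}

Let $z_1<\cdots<z_k$ be the first $k$ positions of $\tb$ in $W$. Since $W$ begins with $\mathtt{ab}$ and avoids $\mathtt{aaa}$ and $\mathtt{bb}$, we have $2\le z_i\le3k-1\le p-3$, and both neighbors of $W[z_i]$ are $\ta$.

Fix one type of edit operation. Obtain $W_i$ from $W$ by deleting $W[z_i]$, by replacing it with $\ta$, or by inserting a $\tb$ next to it, according to the type. For $1\le i\le k$, replace the copy of $W$ that follows the $i$th displayed $U$ in $A$ with $W_i$. These $k$ edits turn $T$ into a string $T'$. With $W_{k+1}=W$, the string $T'$ contains
\begin{equation}\label{eq:site}
 W^{m-1}\,U\,W_i\,W^{m-1}\qquad\text{for each }1\le i\le k+1.
\end{equation}

\begin{lemma}\label{lem:after}
$\size(T'\$)\ge\size(T')\ge2(k+1)^2(m-5)$.
\end{lemma}

\begin{proof}
Let $\delta=1$ for insertions and $\delta=0$ otherwise. Define
\begin{align*}
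 \alpha_i&=W(z_i-\delta,\,p], & \beta_i&=U\cdot W(0,\,z_i-1+\delta]\qquad(1\le i\le k),\\
 \alpha_{k+1}&=W, & \beta_{k+1}&=U\cdot W(0,\,p-2].
\end{align*}
Each $\alpha_i$ is a suffix of both $W^2$ and $UW_i$, and it is preceded by different characters in these two strings. For $i\le k$ this is the effect of the edit. For $i=k+1$ it holds because $U$ and $W$ end with different characters, by (S1).

Likewise, each $\beta_i$ is a prefix of both $W^2$ and $UW_i$, and it is followed by different characters in them. Indeed, $WU$ is a prefix of $W^2$, so by (S1) the longest common prefix of $W^2$ and $UW$ is $\beta_{k+1}$. For $i\le k$, the edit moves the first mismatch to position $|U|+z_i+\delta\le|U|+p-2$.

Now consider the strings
\[
 x=\alpha_iW^h\beta_j\qquad(1\le i,j\le k+1,\quad 1\le h\le m-5).
\]
Such an $x$ occurs inside $W^2W^hW^2$, which is a substring of $T'$, with a character on each side. It occurs with the other left context in the $i$th string of~\eqref{eq:site}, and with the other right context in the $j$th. So $x\in\MR(T')$ and $\D_{T'}(x)=2$.

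These strings are pairwise different. Since $W$ is primitive and $h\ge1$, the occurrences of $W$ in $x$ determine $|\alpha_i|$ and $|\beta_j|$ modulo $p$. The numbers $|\alpha_i|$ are distinct elements of $\{1,\ldots,p\}$, and so are the numbers $|\beta_j|-|U|$. Hence $x$ determines $i$ and $j$, and then $h$. This proves the bound on $\size(T')$, and appending $\$$ removes no edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:before} and~\ref{lem:after}, both $\size(T')/\size(T)$ and $\size(T'\$)/\size(T\$)$ are at least
\[
 (k+1)^2\,\frac{m-5}{m+O(\log(k+1))}\ \ge\ (k+1)^2\left(1-O\!\left(\frac{\log(k+1)}{m}\right)\right).
\]
Since $m=\Theta(n/k^2)$, the theorem follows for sufficiently large $\kappa$. For the version with $\$$, we run the construction with $n-1$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first two claims are immediate from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For $k\le n$ we have $\size(T')\le4n$ and $\size(T)=\Omega(\log n)$. Together with Theorem~\ref{thm:upper}, this gives the upper bound in the third claim. For the lower bound we may assume that $n$ is large, since $\MS_k(\size,n)\ge1$. Apply Theorem~\ref{thm:lower} with $k'=\min\{k,\lfloor\sqrt{n/(2\kappa\log n)}\rfloor\}$ edits. The resulting ratio is at least $(k'+1)^2/2=\Omega(\min\{k^2,n/\log n\})$.
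\end{proof}

\section{Conclusions}

We have shown that the optimal bound on the multiplicative sensitivity of the CDAWG size is $4$ for one edit and $(k+1)^2$ for $k$ edits. These values are the same for insertions, deletions, and substitutions, for every alphabet with at least two characters, and with or without an end-marker. The proof of Theorem~\ref{thm:upper} never uses the condition $|h_i|\le1$. The bound therefore also holds if each operation replaces a substring of any length with at most one character.

What remains open is the exact lower-order term. For one edit, Theorem~\ref{thm:upper} and Example~\ref{ex:four} leave a gap of an additive constant.

\end{document}
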